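\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\conn}{conn}

\begin{document}

\title[Cyclotomic Kauffman categories with arbitrary parameters]{A basis theorem for cyclotomic Kauffman categories with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
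\keywords{Affine Kauffman category, cyclotomic Kauffman category, cyclotomic Birman--Murakami--Wenzl algebra, admissibility, basis theorem}

\begin{abstract}
Over an arbitrary commutative ring, we classify the right tensor ideals of the affine Kauffman category that are generated by relations among the bubbles and the dots on one strand, and we compute all morphism spaces of the quotient categories. A morphism space with $2r$ endpoints is a direct sum of $(2r-1)!!$ copies of $B^{\otimes r}$, where $B$ is an explicit commutative algebra. This extends the cyclotomic basis theorem of Gao, Rui and Song to every ground ring, every polynomial and every choice of parameters, and it identifies the torsion that appears when the parameters are not admissible. We determine the cyclotomic Birman--Murakami--Wenzl algebras in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

Since Ariki's work on cyclotomic Hecke algebras \cite{Ar}, cyclotomic quotients have been a main source of categorifications. To form such a quotient of an affine diagram category, one imposes a polynomial relation on the dot and gives values to the bubbles. The first problem is then to decide how much of the category survives. Basis theorems of this kind were proved for the affine oriented Brauer category in \cite{BCNR}, for the affine Brauer category in \cite{RS}, and for the affine Kauffman category in \cite{GRS}. The last two categories have recently been related to categorified coideal subalgebras \cite{BSW,GHRS}. In \cite{BSW} the cyclotomic quotients are also deformed over commutative algebras.

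In the unoriented case the polynomial $f$ and the bubble values $\omega$ constrain each other. Gao, Rui and Song \cite[Theorem~1.15]{GRS} work over an integral domain in which $q-q^{-1}$ is invertible and $f=\prod_{i=1}^a(x-u_i)$ splits, and they require the framing parameter to be a prescribed multiple of $\prod u_i$. They show that the morphism spaces of the cyclotomic Kauffman category $\CK^f$ are free of the largest possible rank exactly when $\omega$ is $\mathbf u$-admissible in the sense of \cite{RX}. For the cyclotomic Birman--Murakami--Wenzl (BMW) algebras of \cite{HO}, freeness under admissibility conditions was proved in \cite{GM1,GM2,RX,WY}; Wilcox and Yu \cite{WY} allow rings that are not domains. Non-admissible parameters have been treated over fields, by Goodman \cite{Go} for the algebras and by Savage and Webster \cite{SW} for the categories. Both papers replace $f$ by a divisor for which the parameters are admissible. Over a ring this reduction fails, as Example~\ref{ex} shows.

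We compute the morphism spaces with no hypothesis on the ring, on $f$ or on $\omega$. We also allow any number of relations, which need not be monic and may have bubbles as coefficients. The rest of this section fixes the notation and states the results.

Let $\K$ be a commutative ring with elements $z,\omega_0$ and a unit $\delta$ such that
\begin{equation}\label{para}
\delta-\delta^{-1}=z(\omega_0-1).
\end{equation}
The objects of our categories are the integers $m\ge0$, and a morphism $m\to s$ is drawn with $m$ endpoints at the bottom and $s$ at the top. Let $U\colon0\to2$ be the cup, $A\colon2\to0$ the cap, and $T\colon2\to2$ the crossing whose upper strand runs from bottom left to top right. The \emph{Kauffman category} $\mathcal K$ \cite{Tu} is the $\K$-linear strict monoidal category of framed tangles modulo the relations
\[
T-T^{-1}=z(1_2-UA),\qquad (1_1\otimes A)(T\otimes1_1)(1_1\otimes U)=\delta1_1,\qquad AU=\omega_01_0 .
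\]

\begin{Defn}[{\cite[Definition~1.3]{GRS}}]
The \emph{affine Kauffman category} $\AK$ is the $\K$-linear strict monoidal category obtained from $\mathcal K$ by adjoining an invertible morphism $X\colon1\to1$, the \emph{dot}, subject to
\[
T(X\otimes1_1)T=1_1\otimes X,\qquad (X\otimes X)U=U,\qquad A(X\otimes X)=A .
\]
\end{Defn}

For $Y\in\{X,T,U,A\}$ write $Y_i=1_{i-1}\otimes Y\otimes1_k$, where $k$ is determined by the context. Put $E_i=U_iA_i$. Besides the interchange law, we shall use the following consequences of the definitions:
\begin{gather}
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_i-T_i^{-1}=z(1-E_i),\label{r1}\\
T_iU_i=\delta^{-1}U_i,\qquad A_iT_i=\delta^{-1}A_i,\qquad A_iU_{i\pm1}=1,\label{r2}\\
\begin{gathered}
T_iT_{i+1}U_i=U_{i+1},\qquad T_{i+1}T_iU_{i+1}=U_i,\\
A_iT_{i+1}T_i=A_{i+1},\qquad A_{i+1}T_iT_{i+1}=A_i,
\end{gathered}\label{r3}\\
T_iX_iT_i=X_{i+1},\qquad X_iX_{i+1}U_i=U_i,\qquad A_iX_iX_{i+1}=A_i.\label{r4}
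\end{gather}
The \emph{bubbles} are the morphisms $\Delta_k=AX_1^kU$ for $k\in\Z$.

Order the endpoints of a diagram $m\to s$ from left to right along the bottom row, and then from right to left along the top row. A \emph{connector} is a partition of the endpoints into pairs, and a pair in the top row is called a \emph{cup}. The set $\conn(m,s)$ of connectors has $(2r-1)!!$ elements if $m+s=2r$, and is empty if $m+s$ is odd. For $c\in\conn(m,s)$, let $D_c$ be a tangle diagram realizing $c$, without loops or self-crossings, in which the strand with the earlier first endpoint is on top at every crossing. Its isotopy class depends only on $c$. A \emph{normally ordered diagram} is obtained from some $D_c$ by attaching an integer power of $X$ at the first endpoint of each strand.

\begin{Theorem}[{\cite[Theorem~1.9]{GRS}}]\label{aff}
The $\K$-module $\Hom_{\AK}(m,s)$ has a basis consisting of the morphisms $\beta\otimes d$, where $\beta$ is a monomial in $\Delta_1,\Delta_2,\dots$ and $d\colon m\to s$ is a normally ordered diagram.
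\end{Theorem}

This is stated in \cite{GRS} for integral domains. The general case follows by base change from the integral domain
\[
\mathcal Z=\Z[\delta^{\pm1},z,\omega_0]/(\delta-\delta^{-1}-z(\omega_0-1)),
\]
over which the presentation of $\AK$ is defined.

Thus $\Lambda=\End_{\AK}(0)$ is the polynomial ring $\K[\Delta_1,\Delta_2,\dots]$. It acts on all morphism spaces by $\beta d=\beta\otimes d$, and composition is $\Lambda$-bilinear. If $v$ has source $0$, then $v\otimes d=(v\otimes1)\circ d$. Hence the tensor product of morphisms with source $0$ is also $\Lambda$-bilinear. Put
\[
P=\Lambda[x^{\pm1}],\qquad U_g=g(X_1)U\quad(g\in P).
\]
By Theorem~\ref{aff} and \eqref{r4}, the maps $g\mapsto g(X)$ and $g\mapsto U_g$ identify $P$ with $\End_{\AK}(1)$ and with $\Hom_{\AK}(0,2)$. Let $\tau\colon P\to\Lambda$ be the $\Lambda$-linear map with $\tau(x^k)=\Delta_k$. For $g\in P$ define
\begin{equation}\label{dagger}
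g^\dagger(x)=\delta^{-1}g(x^{-1})-z\,\frac{g(x)-g(x^{-1})}{x^2-1}+z\,\tau_y\!\left(\frac{g(y)-g(x^{-1})}{xy-1}\right),
\end{equation}
where $\tau_y$ means that $\tau$ is applied in the variable $y$. Both fractions are Laurent polynomials, so $g^\dagger\in P$. The next lemma puts a standard computation (see \cite[\S2]{WY}) in closed form.

\begin{Lemma}\label{two}
For $g\in P$ we have
\[
X_1U_g=U_{xg},\qquad X_2U_g=U_{x^{-1}g},\qquad AU_g=\tau(g),\qquad TU_g=U_{g^\dagger}.
\]
Moreover,
\begin{gather}
(xg)^\dagger=x^{-1}\big(g^\dagger-zg+z\tau(g)\big),\label{rec}\\
\tau(g^\dagger)=\delta^{-1}\tau(g),\qquad g^{\dagger\dagger}=g+zg^\dagger-z\delta^{-1}\tau(g).\label{quad}
\end{gather}
\end{Lemma}

\begin{proof}
The first three formulas follow from the definitions and \eqref{r4}. Write $\bar g=g(x^{-1})$. Then \eqref{rec} follows from the identities
\[
\frac{xg-x^{-1}\bar g}{x^2-1}=x^{-1}\Big(g+\frac{g-\bar g}{x^2-1}\Big),\qquad
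\frac{yg(y)-x^{-1}\bar g}{xy-1}=x^{-1}\Big(g(y)+\frac{g(y)-\bar g}{xy-1}\Big).
\]
A $\Lambda$-linear operator on $P$ that satisfies \eqref{rec} is determined by its value at $1$. The operator induced by $T$ satisfies \eqref{rec}, because $TX_1=X_2T^{-1}=X_2(T-z+zUA)$. It sends $1$ to $\delta^{-1}=1^\dagger$. So $TU_g=U_{g^\dagger}$. Finally, \eqref{quad} expresses the relations $AT=\delta^{-1}A$ and $T^2=1+zT-z\delta^{-1}UA$.
\end{proof}

\begin{Defn}\label{closed}
A \emph{closed pair} $(I,J)$ consists of ideals $I\subseteq\Lambda$ and $J\subseteq P$ such that
\[
I\subseteq J,\qquad \tau(J)\subseteq I,\qquad J^\dagger\subseteq J.
\]
\end{Defn}

A \emph{right tensor ideal} $\cI$ is a family of submodules $\cI(m,s)\subseteq\Hom_{\AK}(m,s)$ that is stable under composition on either side with arbitrary morphisms and under $d\mapsto d\otimes1_1$. We write $\cI_{I,J}$ for the right tensor ideal generated by $I$ and the morphisms $g(X)$, $g\in J$.

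Let $\gamma_m\colon2m\to0$ consist of $m$ nested caps and $\eta_m\colon0\to2m$ of $m$ nested cups. The map
\[
\flat\colon\Hom_{\AK}(0,s+m)\to\Hom_{\AK}(m,s),\qquad v\mapsto(1_s\otimes\gamma_m)\circ(v\otimes1_m),
\]
is a $\Lambda$-linear bijection with inverse $d\mapsto(d\otimes1_m)\circ\eta_m$. It identifies $\conn(0,s+m)$ with $\conn(m,s)$. For $j\ge k$ put $T_{j,k}=T_{j-1}T_{j-2}\cdots T_k$, with $T_{k,k}=1$.

\begin{Defn}\label{layer}
For $c\in\conn(0,2r)$, define a $\Lambda$-linear map $\Psi_c\colon P^{\otimes_\Lambda r}\to\Hom_{\AK}(0,2r)$ recursively. For $r=0$ it is the identity of $\Lambda$. For $r\ge1$, suppose that the leftmost endpoint is paired with the $j$th endpoint from the left, and let $c'$ be obtained by deleting this pair. Set
\[
\Psi_c(g_1\otimes\dots\otimes g_r)=T_{j,2}\circ\big(U_{g_1}\otimes\Psi_{c'}(g_2\otimes\dots\otimes g_r)\big).
\]
For $c\in\conn(m,s)$, the map $\Psi_c$ is obtained from this one by applying $\flat$.
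\end{Defn}

Our principal result says that the relations imposed by a closed pair have no further consequences on any number of strands.

\begin{Theorem}\label{main}
Let $(I,J)$ be a closed pair. Put $R=\Lambda/I$, $B=P/J$ and $\mathcal C=\AK/\cI_{I,J}$.
\begin{itemize}
\item[(1)] If $m+s$ is odd, then $\Hom_{\mathcal C}(m,s)=0$.
\item[(2)] If $m+s=2r$, then the maps $\Psi_c$ induce an isomorphism of $R$-modules
\[
\bigoplus_{c\in\conn(m,s)}B^{\otimes_Rr}\ \xrightarrow{\ \sim\ }\ \Hom_{\mathcal C}(m,s).
\]
In particular, $\End_{\mathcal C}(0)=R$ and $\End_{\mathcal C}(1)=B$.
\item[(3)] The assignment $(I,J)\mapsto\cI_{I,J}$ is a bijection from the closed pairs to the right tensor ideals generated by endomorphisms of the objects $0$ and $1$.
\end{itemize}
\end{Theorem}

Now choose arbitrary elements $\omega_1,\omega_2,\ldots\in\K$. They define a $\K$-algebra homomorphism $\Lambda\to\K$ with $\Delta_k\mapsto\omega_k$ for $k\ge1$. Let $\omega_{-k}$ be the image of $\Delta_{-k}$; by \cite[Lemma~1.6]{GRS},
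\[
\omega_{-k}=\delta^{-2}\omega_k+\delta^{-1}z\sum_{i=1}^{k-1}(\omega_{2i-k}-\omega_i\omega_{i-k}).
\]
We regard $\omega$ as the linear form $x^k\mapsto\omega_k$ on $\K[x^{\pm1}]$. For $g\in\K[x^{\pm1}]$ we compute $g^\dagger$ from \eqref{dagger} with $\omega$ in place of $\tau$. The identities \eqref{rec} and \eqref{quad} remain valid.

\begin{Defn}\label{cyc}
For any $f\in\K[x^{\pm1}]$, the \emph{cyclotomic Kauffman category} $\CK^f$ is the quotient of $\AK$ by the right tensor ideal generated by $f(X)$ and all $\Delta_k-\omega_k$. Put
\[
R_f=\K\big/\big(\omega(x^kf)\mid k\in\Z\big),\qquad B_f=R_f[x^{\pm1}]/(f,f^\dagger).
\]
We call $f$ \emph{regular} if it is a monic polynomial with invertible constant term. We call $\omega$ \emph{$f$-admissible} if $\omega(x^kf)=0$ for all $k\in\Z$ and $f$ divides $f^\dagger$ in $\K[x^{\pm1}]$.
\end{Defn}

\begin{Theorem}\label{cycthm}
Let $\K$, $\omega$ and $f$ be arbitrary, and let $m+s=2r$.
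\begin{itemize}
\item[(1)] $\Hom_{\CK^f}(m,s)\cong\big(B_f^{\otimes r}\big)^{\oplus(2r-1)!!}$, the tensor power being taken over $R_f$.
\item[(2)] Suppose that $f$ is regular of degree $a\ge1$ and that $r\ge1$. Then $\Hom_{\CK^f}(m,s)$ is a free $\K$-module of rank $a^r(2r-1)!!$ if and only if $\omega$ is $f$-admissible. In that case the elements $\Psi_c(x^{k_1}\otimes\dots\otimes x^{k_r})$, with $c\in\conn(m,s)$ and $0\le k_t<a$, form a basis.
\end{itemize}
\end{Theorem}

Under the hypotheses of \cite[Theorem~1.15]{GRS}, comparing that theorem with part (2) shows that $f$-admissibility is the same as $\mathbf u$-admissibility. Over a field, part (1) recovers the reduction of \cite{SW}; see Corollary~\ref{proj}. Over an integral domain the torsion can be made explicit. Every $\omega(x^kf)$ annihilates all morphism spaces, so we consider the case in which these scalars vanish.

\begin{Theorem}\label{tors}
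Let $\K$ be an integral domain, let $f=\prod_{i=1}^a(x-u_i)$ with $u_i\in\K^\times$, and suppose that $\omega(x^kf)=0$ for all $k\in\Z$. Write
\[
f=\chi p,\qquad p=\prod_{i=1}^{a-d}(x-v_i),
\]
where $\chi$ is the regular greatest common divisor of $f$ and $f^\dagger$ over the field of fractions, and $d=\deg\chi$. Let $\epsilon\in\{0,1\}$ be the parity of $d$, and put
\[
\lambda=\delta^{-1}\chi(0),\qquad p^*=\lambda x^{-\epsilon}p(x^{-1})-z\,\frac{p(x)-p(x^{-1})}{x^2-1},\qquad Q=\K[x^{\pm1}]/(p,p^*).
\]
\begin{itemize}
\item[(1)] The $\K$-module $Q$ is a torsion module, and for $m+s=2r$,
\[
\Hom_{\CK^f}(m,s)\cong\big((\K^d\oplus Q)^{\otimes r}\big)^{\oplus(2r-1)!!}.
\]
\item[(2)] For $r\ge1$, this module is free if and only if the elements $1-v_iv_j$ $(i<j)$ and $\lambda(v_i^2-1)+zv_i^{\epsilon}$ are all units of $\K$.
\end{itemize}
\end{Theorem}

\begin{Example}\label{ex}
Take $\K=\Z$, $\delta=1$, $z=n\ge2$, $\omega_k=1$ for all $k$, and $f=(x-1)^2$. Then $\omega(g)=g(1)$, so $R_f=\Z$. We have $f^\dagger=x^{-2}f-nx^{-1}(x-1)$, so $B_f\cong\Z\oplus\Z/n$ as an abelian group. For $m+s=2r$ this gives
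\[
\Hom_{\CK^f}(m,s)\cong\Z^{(2r-1)!!}\oplus(\Z/n)^{(2^r-1)(2r-1)!!}.
\]
\end{Example}

Our last theorem concerns the algebras. Let $\AK(\omega)=\K\otimes_\Lambda\AK$ and $W_r=\End_{\AK(\omega)}(r)$. By \cite[Theorem~5.3]{GRS} and base change from $\mathcal Z[\omega_1,\omega_2,\dots]$, the algebra $W_r$ is the affine BMW algebra of \cite{HO,GH}, with generators $X_1^{\pm1}$, $T_i^{\pm1}$ and $E_i$. Its quotient by the $E_i$ is therefore the affine Hecke algebra $H_r$, with quadratic relation $T_i-T_i^{-1}=z$. The cyclotomic BMW and Hecke algebras are
\[
W_r^f=W_r/(f(X_1)),\qquad H_r^f=H_r/(f(X_1)).
\]
Let $J_f$ be the kernel of $\K[x^{\pm1}]\to B_f$, and put $\bar H_r^f=H_r/(g(X_1)\mid g\in J_f)$. The following extends the structure theorem of \cite{Go} from fields to all commutative rings.

\begin{Theorem}\label{bmw}
Let $\K$, $\omega$ and $f$ be arbitrary, and let $r\ge1$.
\begin{itemize}
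\item[(1)] The algebra $W_r^f$ is the fibre product $\End_{\CK^f}(r)\times_{\bar H_r^f}H_r^f$.
\item[(2)] The kernel of $W_r^f\to H_r^f$ is isomorphic to $\big(B_f^{\otimes r}\big)^{\oplus((2r-1)!!-r!)}$ as a $\K$-module.
\item[(3)] If $f$ is regular of degree $a$, then $W_r^f\cong\K^{a^rr!}\oplus\big(B_f^{\otimes r}\big)^{\oplus((2r-1)!!-r!)}$ as a $\K$-module.
\end{itemize}
\end{Theorem}

Two ideas in the proofs come from earlier work. That admissibility can be read off from the module of dotted cups is due to Wilcox and Yu \cite{WY}. The elements $\Psi_c$, in which every strand lies in a layer of its own, are close to the stratified bases of Goodman and Hauschild Mosley \cite{GM1}. The new step is Proposition~\ref{stable}, which shows that straightening into this form respects every closed pair. As a result, no representation of the quotient category has to be constructed.

\section{Connections to right tensor ideals}

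We first reduce the study of right tensor ideals to morphisms with source $0$. Parts (1) and (2) of the following lemma are instances of Coulembier's correspondence \cite{Co} between tensor ideals and submodules of the functor represented by the unit object.

\begin{Lemma}\label{ideal}
Let $\cI$ be a right tensor ideal of $\AK$.
\begin{itemize}
\item[(1)] $\flat(\cI(0,s+m))=\cI(m,s)$. In particular, $U_g\in\cI$ if and only if $g(X)\in\cI$.
\item[(2)] If $\cI$ is generated by a set $V$ of morphisms with source $0$, then $\cI(0,n)$ is spanned by the composites $d\circ v$, where $v\in V$ and $d$ is a morphism with target $n$.
\item[(3)] The ideals $I=\cI(0,0)$ and $J=\{g\in P\mid g(X)\in\cI\}$ form a closed pair.
\end{itemize}
\end{Lemma}

\begin{proof}
Both $\flat$ and its inverse are built from composition and from tensoring on the right, and $\flat(U_g)=g(X)$. This proves (1).

In (2), the module $\cI(0,n)$ is spanned by morphisms $d\circ(v\otimes1_k)\circ w$ with $v\in V$ and $w\colon0\to k$. The interchange law gives $(v\otimes1_k)\circ w=(1\otimes w)\circ v$, as required.

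If $\beta\in I$, then $\beta\otimes1_1\in\cI$, so $I\subseteq J$. If $g\in J$, then $U_g\in\cI$. Hence $\tau(g)=AU_g$ and $U_{g^\dagger}=TU_g$ lie in $\cI$. This proves (3).
\end{proof}

The closure of a set of relations is reached in one step.

\begin{Lemma}\label{closure}
Let $I'$ be an ideal of $\Lambda$ and $G$ a subset of $P$. The smallest closed pair $(I,J)$ with $I'\subseteq I$ and $G\subseteq J$ is
\[
I=I'+\sum_{g\in G}\tau(Pg),\qquad J=IP+\sum_{g\in G}(Pg+Pg^\dagger).
\]
The right tensor ideal generated by $I'$ and $\{g(X)\mid g\in G\}$ is $\cI_{I,J}$.
\end{Lemma}

\begin{proof}
Any closed pair containing $I'$ and $G$ contains the displayed ideals. To see that they form a closed pair, put $J'=IP+\sum_{g\in G}Pg$, so that $\tau(J')\subseteq I\subseteq J'$. By \eqref{rec},
\[
(x^kg)^\dagger\equiv x^{-k}g^\dagger\pmod{J'}\qquad(g\in J',\ k\in\Z).
\]
Since $\dagger$ is $\Lambda$-linear, it follows that $J=J'+(J')^\dagger$. Now \eqref{quad} gives $\tau(J)\subseteq I$ and $J^\dagger\subseteq J$. The last assertion follows from Lemma~\ref{ideal}(3) and the minimality of $(I,J)$.
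\end{proof}

\section{A basis theorem for quotients of the affine Kauffman category}

This section contains the proof of Theorem~\ref{main}. Fix a closed pair $(I,J)$. Let $J^{(r)}$ be the kernel of $P^{\otimes_\Lambda r}\to B^{\otimes_Rr}$. Thus $J^{(0)}=I$, and for $r\ge1$ the module $J^{(r)}$ is spanned by the tensors $g_1\otimes\dots\otimes g_r$ with some $g_t\in J$. For $n=2r$ put
\[
M_n=\sum_{c\in\conn(0,n)}\Psi_c(P^{\otimes r}),\qquad N_n=\sum_{c\in\conn(0,n)}\Psi_c(J^{(r)}).
\]
Note that $M_n$ is the module $N_n$ attached to the closed pair $(\Lambda,P)$. For $n\ge2$, Definition~\ref{layer} and the inclusion $I\subseteq J$ give
\begin{equation}\label{NS}
N_n=\sum_{j=2}^nT_{j,2}S_n,\qquad\text{where}\quad S_n=U_J\otimes M_{n-2}+U_P\otimes N_{n-2}.
\end{equation}
Here $U_J\otimes M_{n-2}$ is the span of the morphisms $U_g\otimes v=g(X_1)U_1v$ with $g\in J$ and $v\in M_{n-2}$, and similarly for the other summand.

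\begin{Prop}\label{stable}
For every closed pair, every even $n\ge2$, and all indices $i$ for which the morphisms are defined,
\[
T_i^{\pm1}N_n\subseteq N_n,\qquad X_i^{\pm1}N_n\subseteq N_n,\qquad A_iN_n\subseteq N_{n-2},\qquad U_iN_{n-2}\subseteq N_n .
\]
\end{Prop}

\begin{proof}
We use induction on $n$, for all closed pairs at once. For $n=2$ we have $N_0=I$ and $N_2=U_J$. The claim then follows from Lemma~\ref{two}, Definition~\ref{closed} and the relation $T^{-1}=T-z+zUA$.

Let $n\ge4$, and write $N=N_n$ and $S=S_n$. The induction hypothesis applies to both tensor factors in each summand of $S$. It gives the following facts.
\begin{itemize}
\item[(a)] $S$ is stable under every $X_i^{\pm1}$, and under $T_i^{\pm1}$ for $i\ne2$.
\item[(b)] $A_iS\subseteq S_{n-2}$ and $U_iS_{n-2}\subseteq S$ for $i\ge3$.
\end{itemize}
We also have:
\begin{itemize}
\item[(c)] $A_1S\subseteq N_{n-2}$ and $A_2S\subseteq N_{n-2}$.
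\end{itemize}
Indeed, $A_1(U_g\otimes v)=\tau(g)v$ and $A_2(U_g\otimes v)=g(X_1)v$. If $v\in N_{n-2}$, both lie in $N_{n-2}$ by induction. If $g\in J$ and $v\in M_{n-2}$, we may assume that $v=T_{j,2}(U_h\otimes v')$ with $v'\in M_{n-4}$. The two elements are then obtained from $v$ by replacing $h$ with $\tau(g)h$ and with $gh$, which lie in $J$.

\smallskip
\emph{Step 1: cups.} We have $U_1N_{n-2}\subseteq S$. For $i\ge2$ and $2\le j\le n-2$, relation \eqref{r3} gives
\[
U_iT_{j,2}=\begin{cases}T_{j+2,2}U_{i+1}&\text{if }i\le j,\\ T_{j,2}U_i&\text{if }i>j.\end{cases}
\]
By (b) and \eqref{NS}, $U_iN_{n-2}\subseteq N$.

\smallskip
\emph{Step 2: caps.} Let $2\le j\le n$. By \eqref{r2} and \eqref{r3},
\[
A_iT_{j,2}=\begin{cases}
T_{j,2}A_i&\text{if }i>j,\\
A_2T_3^{-1}T_4^{-1}\cdots T_j^{-1}&\text{if }i=j,\\
\delta^{-1}A_{j-1}T_{j-1,2}&\text{if }2\le i=j-1,\\
T_{j-2,2}A_{i+1}&\text{if }2\le i\le j-2,\\
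T_{j-2,1}A_2T_1^{-1}&\text{if }i=1,\ j\ge3,\\
A_1&\text{if }i=1,\ j=2.
\end{cases}
\]
The second line comes from repeated use of $A_{k+1}T_k=A_kT_{k+1}^{-1}$, and the third line reduces to the second. By (a)--(c) and induction, each of these morphisms maps $S$ into $N_{n-2}$. So $A_iN\subseteq N_{n-2}$.

Steps 1 and 2 give $E_iN\subseteq N$ for all $i$. Hence, by \eqref{r1},
\begin{equation}\label{sign}
T_iv\in N\iff T_i^{-1}v\in N\qquad(v\in N).
\end{equation}

\smallskip
\emph{Step 3: the crossings $T_i$ with $i\ge2$.} We have
\begin{align*}
T_iT_{j,2}&=T_{j,2}T_i\quad(i>j),& T_jT_{j,2}&=T_{j+1,2},\\
T_iT_{j,2}&=T_{j,2}T_{i+1}\quad(2\le i\le j-2),& T_{j-1}^{-1}T_{j,2}&=T_{j-1,2}\quad(j\ge3).
\end{align*}
By (a) and \eqref{sign}, $N$ is stable under $T_i^{\pm1}$ for $i\ge2$.

\smallskip
\emph{Step 4: dots.} The morphisms $X_1^{\pm1}$ commute with $T_{j,2}$, so they preserve $N$. For $j\ge3$ we have $X_2^{\pm1}T_{j,2}=T_{j,3}X_2^{\pm1}T_2$. By (a) and Step 3, $X_2^{\pm1}$ preserves $N$ as soon as $X_2^{\pm1}T_2S\subseteq N$.

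Since $X_2T_2=T_2^{-1}X_3$, the morphism $X_2$ preserves $N$. Hence so does $X_3=T_2X_2T_2$. Next, \eqref{r1} and \eqref{r4} give
\[
X_2^{-1}T_2=X_2^{-1}(T_2^{-1}+z-zE_2)=T_2X_3^{-1}+zX_2^{-1}-zX_3E_2 .
\]
Each term on the right maps $S$ into $N$, so $X_2^{-1}$ preserves $N$. The remaining $X_i^{\pm1}$ preserve $N$ by \eqref{r4} and Step 3.

\smallskip
\emph{Step 5: the crossing $T_1$.} Consider the $\Lambda$-module
\[
N'=\{v\in N\mid T_1v\in N\}.
\]
By \eqref{sign} it remains to prove that $N'=N$. The module $N'$ contains $S$ by (a), and it is stable under $T_i^{\pm1}$ for $i\ge3$. It is also stable under $X_1^{\pm1}$ and $X_2^{\pm1}$. This follows from Step 4, \eqref{sign} and the relations
\begin{gather*}
T_1X_1=X_2T_1^{-1},\qquad T_1^{-1}X_1^{-1}=X_2^{-1}T_1,\\
T_1^{-1}X_2=X_1T_1,\qquad T_1X_2^{-1}=X_1^{-1}T_1^{-1}.
\end{gather*}
Since $T_1U_2=T_2^{-1}U_1$ and $T_1T_2U_1=U_2$, Steps 1 and 3 give
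\begin{equation}\label{inN}
U_2N_{n-2}\subseteq N',\qquad T_2U_1N_{n-2}\subseteq N'.
\end{equation}

Put $S'=\{v\in S\mid T_2v\in N'\}$. As $T_{j,2}=T_{j,3}T_2$ for $j\ge3$, it suffices to prove that $S'=S$. The $\Lambda$-module $S'$ is stable under $X_1^{\pm1}$ and under $T_i$ for $i\ge4$, since these commute with $T_2$. For any $v\in S$,
\[
T_2X_3v-X_2T_2v=(T_2-T_2^{-1})X_3v=zX_3v-zU_2A_2X_3v .
\]
This element lies in $N'$ by (a), (c) and \eqref{inN}. Therefore $v\in S'$ if and only if $X_3v\in S'$. So $S'$ is stable under $X_3^{\pm1}$ as well.

By \eqref{inN}, $S'$ contains $U_1N_{n-2}$. Applying $X_1^{\pm1}$, we see that it contains $U_P\otimes N_{n-2}$. Since $T_2U_3=T_3^{-1}U_2$, it also contains $U_3S_{n-2}$, by (b) and \eqref{inN}. Finally, $U_J\otimes M_{n-2}$ is spanned by the elements
\[
U_g\otimes T_{k,2}(U_h\otimes v)=T_{k+2,4}\,h(X_3)\,U_3(U_g\otimes v),
\]
where $g\in J$, $h\in P$, $v\in M_{n-4}$ and $2\le k\le n-2$. Here $U_g\otimes v\in S_{n-2}$, so these elements lie in $S'$. Thus $S'=S$.
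\end{proof}

Linear independence will be deduced from the case $z=0$, by a specialization argument of the kind used in \cite{GH}.

\begin{Lemma}\label{zzero}
If $z=0$, then $\Psi_c(x^{k_1}\otimes\dots\otimes x^{k_r})$ is the normally ordered diagram with connector $c$ whose strands carry the exponents $\pm k_1,\dots,\pm k_r$. The signs and the numbering of the strands depend only on $c$.
\end{Lemma}

\begin{proof}
Here $T=T^{-1}$, $TX_1=X_2T$ and $TX_2=X_1T$. So dots slide through crossings, and by \eqref{r4} they are inverted when they pass a cup or a cap. Slide the dots on each strand to its first endpoint. The remaining tangle has no loops or self-crossings, and it equals $D_c$ because crossings may be changed freely.
\end{proof}

\begin{Lemma}\label{minor}
Let $V$ be a free module with a given basis over an integral domain, and let $z$ be a non-unit. A family in $V$ that is congruent modulo $zV$ to a family of distinct basis elements is linearly independent.
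\end{Lemma}

\begin{proof}
The coordinate matrix of any finite subfamily has a maximal minor congruent to $\pm1$ modulo $z$. This minor is nonzero.
\end{proof}

\begin{Prop}\label{layerbasis}
For $m+s=2r$, the maps $\Psi_c$ give an isomorphism
\[
\bigoplus_{c\in\conn(m,s)}P^{\otimes_\Lambda r}\ \xrightarrow{\ \sim\ }\ \Hom_{\AK}(m,s).
\]
\end{Prop}

\begin{proof}
Using $\flat$, we may assume that $m=0$. Every morphism of $\AK$ is a linear combination of composites of the $T_i^{\pm1}$, $X_i^{\pm1}$, $U_i$ and $A_i$. Since $1_0\in M_0$, Proposition~\ref{stable} for the pair $(\Lambda,P)$ shows that $M_n=\Hom_{\AK}(0,n)$ for all even $n$. So the elements $\beta\,\Psi_c(x^{k_1}\otimes\dots\otimes x^{k_r})$ span, where $\beta$ runs over the monomials in $\Delta_1,\Delta_2,\dots$.

For $\K=\mathcal Z$ these elements are linearly independent, by Theorem~\ref{aff} and Lemmas~\ref{zzero} and~\ref{minor}. They therefore form a basis over $\mathcal Z$, and by base change over every $\K$.
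\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Part (1) follows from Theorem~\ref{aff}. Put $\cI=\cI_{I,J}$. By Lemma~\ref{ideal}(1), $\cI$ is generated by $N_0=I$ and $N_2=U_J$. Lemma~\ref{ideal}(2) and Proposition~\ref{stable} then give $\cI(0,n)\subseteq N_n$ for even $n$. Conversely, $U_g\otimes v=(U_g\otimes1)\circ v$ lies in $\cI$ if either $U_g$ or $v$ does. So $N_n\subseteq\cI(0,n)$, by \eqref{NS} and induction. Applying $\flat$ and Proposition~\ref{layerbasis}, we obtain
\begin{equation}\label{kernel}
\cI(m,s)=\bigoplus_{c\in\conn(m,s)}\Psi_c(J^{(r)})\qquad(m+s=2r).
\end{equation}
This proves (2). In particular $\cI(0,0)=I$ and $\cI(0,2)=U_J$, so the assignment in (3) is injective. It is surjective by Lemma~\ref{closure}.
\end{proof}

\begin{Remark}
Theorem~\ref{main}(2) holds for no other right tensor ideal. Indeed, any right tensor ideal $\cI$ contains $\cI_{I,J}$, where $(I,J)$ is the closed pair of Lemma~\ref{ideal}(3). The maps $\bigoplus_cB^{\otimes r}\to\Hom_{\AK/\cI}(m,s)$ are therefore surjective, and they are all injective only if $\cI=\cI_{I,J}$. Other ideals do exist. For $\delta=\omega_0=1$ there is a monoidal functor to $\K$-modules that sends every generating morphism to $\mathrm{id}_\K$. Its kernel has $R=B=\K$, while $\Hom(0,4)$ has rank one in the quotient.
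\end{Remark}

\section{A basis theorem for the cyclotomic Kauffman category}

We now apply Theorem~\ref{main} to prove Theorems~\ref{cycthm} and~\ref{tors}. In this section $\omega$ is fixed, and $\dagger$ is the operator on $\K[x^{\pm1}]$ that it defines. We begin with a more explicit form of admissibility.

\begin{Lemma}\label{adm}
Let $f$ be regular of degree $a=2h+\epsilon$, where $h\ge0$ and $\epsilon\in\{0,1\}$. Put $g=x^{-h}f$ and $\lambda=\delta^{-1}f(0)$. Then $\omega$ is $f$-admissible if and only if
\[
\omega(x^kf)=0\ \text{ for all }k\in\Z\qquad\text{and}\qquad g^\dagger=\lambda x^{-\epsilon}g .
\]
In that case $\lambda^2=z\lambda+1$ if $a$ is even, and $\lambda^2=1$ if $a$ is odd.
\end{Lemma}

\begin{proof}
Assume that $\omega$ vanishes on the ideal $(f)$. By \eqref{rec}, $f$ divides $f^\dagger$ if and only if it divides $g^\dagger$. From \eqref{dagger} and \eqref{para} we get
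\begin{align*}
(x^k)^\dagger&=\delta x^{-k}+z\sum_{i=1}^{k-1}(\omega_{k-i}x^{-i}-x^{k-2i})&&(k\ge1),\\
(x^{-k})^\dagger&=\delta^{-1}x^k+z\sum_{i=1}^{k}(x^{k-2i}-\omega_{-i}x^{k-i})&&(k\ge0).
\end{align*}
The exponents occurring in $g$ lie in $[-h,h+\epsilon]$. Hence those in $g^\dagger$ lie in $[-h-\epsilon,h]$, and the coefficient of $x^h$ in $g^\dagger$ is $\lambda$. So $g^\dagger-\lambda x^{-\epsilon}g$ is a combination of the $a$ consecutive powers $x^{-h-\epsilon},\dots,x^{h-1}$. These powers form a basis of $\K[x^{\pm1}]/(f)$. The difference therefore lies in $(f)$ only if it is zero, which proves the equivalence.

If $a$ is even, \eqref{quad} gives $\lambda^2g=g+z\lambda g$. If $a$ is odd, comparing the coefficients of $x^{-h-1}$ in $g^\dagger=\lambda x^{-1}g$ gives $\delta=\lambda f(0)=\lambda^2\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{cycthm}}]
Apply Lemma~\ref{closure} with $I'=(\Delta_k-\omega_k\mid k\ge1)$ and $G=\{f\}$. The resulting closed pair satisfies $\Lambda/I=R_f$, $P/J=B_f$ and $\AK/\cI_{I,J}=\CK^f$. So (1) follows from Theorem~\ref{main}.

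For (2), put $C=\K[x^{\pm1}]/(f)$. It is free with basis $1,x,\dots,x^{a-1}$. If $\omega$ is $f$-admissible, then $R_f=\K$ and $B_f=C$, and Theorem~\ref{main} gives the stated basis.

Conversely, suppose that $\Hom_{\CK^f}(m,s)$ is free of rank $a^r(2r-1)!!$. A surjection between free modules of the same finite rank is bijective. Hence $C^{\otimes r}\to B_f^{\otimes r}$ is injective, by (1). Restricting to $C\otimes1\otimes\dots\otimes1$ shows that $C\to B_f$ is injective. Thus $f^\dagger$ and all $\omega(x^kf)$ lie in $(f)$. Since $\K\cap(f)=0$, it follows that $\omega$ is $f$-admissible.
\end{proof}

The reduction to an admissible divisor of $f$, which \cite{SW} carries out over a field, is governed by the projectivity of $B_f$.

\begin{Cor}\label{proj}
Let $f$ be regular and let $m+s=2r>0$. Then $\Hom_{\CK^f}(m,s)$ is projective over $R_f$ if and only if $B_f$ is. Suppose that $B_f$ is projective of constant rank, and let $\chi$ be the characteristic polynomial of $x$ on $B_f$. Then $\chi$ is regular, $\omega$ is $\chi$-admissible over $R_f$, and $\CK^f$ is the category $\CK^\chi$ over $R_f$.
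\end{Cor}

\begin{proof}
The map $b\mapsto b\otimes1\otimes\dots\otimes1$ from $B_f$ to $B_f^{\otimes r}$ is split by multiplication, and tensor powers of projective modules are projective. This gives the first assertion.

Since $x$ is invertible in $B_f$, the polynomial $\chi$ is regular. The Cayley--Hamilton theorem gives a surjection $R_f[x^{\pm1}]/(\chi)\to B_f$ between projective modules of the same finite rank. So $(f,f^\dagger)=(\chi)$ in $R_f[x^{\pm1}]$. By Lemma~\ref{closure} this ideal is stable under $\dagger$ and is killed by $\omega$. The remaining assertions follow.
\end{proof}

The basis used in \cite{GRS} differs from ours. It too remains a basis over every commutative ring. The next proof is the only place where we use the cyclotomic results of that paper.

\begin{Cor}\label{grsbasis}
Let $f$ be regular of degree $a\ge1$, and let $\omega$ be $f$-admissible. Consider the normally ordered diagrams $m\to s$ in which each exponent in the bottom row, and the negative of each exponent in the top row, lies in $[-\lfloor a/2\rfloor,\lfloor(a-1)/2\rfloor]$. These diagrams form a basis of $\Hom_{\CK^f}(m,s)$.
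\end{Cor}

\begin{proof}
By Theorem~\ref{cycthm} the module is free, and its rank equals the number of these diagrams. So we must show that a determinant is a unit. This can be tested after base change to the algebraic closures of the residue fields. We may therefore assume that $\K$ is an algebraically closed field, and it is enough to show that the diagrams span.

If $z=0$, this follows from Lemma~\ref{zzero} and Theorem~\ref{main}, because any $a$ consecutive powers of $x$ form a basis of $B_f$.

If $z\ne0$, write $z=q-q^{-1}$ and $f=\prod(x-u_i)$. By Lemma~\ref{adm}, $\delta=\alpha\prod u_i$, where $\alpha\in\{1,-1\}$ for odd $a$ and $\alpha\in\{q^{-1},-q\}$ for even $a$. Also $\omega(x^kf)=0$ for $k\ge0$. Under these conditions the diagrams span, by \cite[Proposition~6.2 and Lemma~4.2]{GRS}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{tors}}]
Let $\mathbb F$ be the field of fractions. The polynomial $\chi$ is a product of some of the factors $x-u_i$, so it is a regular polynomial over $\K$. Over $\mathbb F$ we have $(f,f^\dagger)=(\chi)$, and $\omega$ is $\chi$-admissible by Lemma~\ref{closure}. Put $g=x^{-\lfloor d/2\rfloor}\chi$. By Lemma~\ref{adm},
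\[
\omega(x^kg)=0\quad(k\in\Z),\qquad g^\dagger=\lambda x^{-\epsilon}g.
\]
These identities hold over $\mathbb F$, hence over $\K$.

Define $\phi^*$ for every $\phi\in\K[x^{\pm1}]$ by the formula given for $p^*$. Then $(\phi g)^\dagger=\phi^*g$. Indeed, the two sides are linear in $\phi$ and agree at $\phi=1$, and they obey the same recursion:
\[
(x\phi g)^\dagger=x^{-1}\big((\phi g)^\dagger-z\phi g\big),\qquad (x\phi)^*=x^{-1}(\phi^*-z\phi).
\]
Since $pg=x^{-\lfloor d/2\rfloor}f$, formula \eqref{rec} now gives $(f,f^\dagger)=(pg,p^*g)$. So there is an exact sequence
\[
0\longrightarrow Q\xrightarrow{\ g\ }B_f\longrightarrow\K[x^{\pm1}]/(\chi)\longrightarrow0 .
\]
The last term is free of rank $d$, whence $B_f\cong\K^d\oplus Q$. As $\mathbb F\otimes B_f$ has dimension $d$, the module $Q$ is a torsion module. Theorem~\ref{cycthm}(1) gives (1).

Let $r\ge1$. The torsion module $Q^{\otimes r}$ is a direct summand of the morphism space, and it maps onto the ring $Q$. So the morphism space is free if and only if $Q=0$, that is, if and only if $p^*$ is a unit modulo $p$. The determinant of multiplication by $p^*$ on $\K[x^{\pm1}]/(p)$ is $\prod_ip^*(v_i)$. Regarding the $v_j$ as indeterminates, we find
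\begin{align*}
p^*(v_i)&=\Big(\lambda v_i^{-\epsilon}+\frac z{v_i^2-1}\Big)p(v_i^{-1})\\
&=-v_i^{-1-\epsilon}\big(\lambda(v_i^2-1)+zv_i^\epsilon\big)\prod_{j\ne i}(v_i^{-1}-v_j).
\end{align*}
The first and last expressions are Laurent polynomials in the $v_j$, so they agree for all units $v_j$. This proves (2).
\end{proof}

\section{Cyclotomic Birman--Murakami--Wenzl algebras}

It remains to prove Theorem~\ref{bmw}. The ideal that defines $\End_{\CK^f}(r)$ contains morphisms that pass through more than $r$ strands, whereas the ideal that defines $W_r^f$ is generated inside $W_r$. We show that the difference is visible only in the Hecke quotient.

In this section we work in $\AK(\omega)$. We write $P=\K[x^{\pm1}]$ and $J=J_f$, and we let $\cI$ be the kernel of $\AK(\omega)\to\CK^f$. Proposition~\ref{layerbasis} and \eqref{kernel} remain valid in this notation, by base change along $\Lambda\to\K$. A connector is a \emph{permutation} if each of its pairs meets both rows.

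\begin{Lemma}\label{peel}
Let $c\in\conn(m,s)$ with $s\ge1$. Let $c'$ be obtained by deleting the pair that contains the top left endpoint, and let $\bg=g_1\otimes\bg'$.
\begin{itemize}
\item[(1)] If that endpoint is paired with the $j$th top endpoint from the left, then
\[
\Psi_c(\bg)=T_{j,2}\circ(U_{g_1}\otimes1_{s-2})\circ\Psi_{c'}(\bg').
\]
\item[(2)] If it is paired with a bottom endpoint, then there are braids $b,b'$, depending only on $c$, such that
\[
\Psi_c(\bg)=g_1(X_1)\circ b\circ(\Psi_{c'}(\bg')\otimes1_1)\circ b'.
\]
\item[(3)] If $c$ has a cup, then $\Psi_c(g_1\otimes\dots\otimes g_r)$ factors through the object $s-2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $v=\flat^{-1}\Psi_{c'}(\bg')$. By definition, for a suitable $j$,
\[
\Psi_c(\bg)=g_1(X_1)\circ D\circ(v\otimes1_m),\qquad D=(1_s\otimes\gamma_m)\circ(T_{j,2}U_1\otimes1_m).
\]
If $j\le s$, the interchange law gives (1).

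Suppose that $j>s$. Let $b'$ be the braid that carries the bottom endpoint in question over the strands on its right to position $m$. Let $b$ be the braid that carries position $s$ over all other strands to position $1$. The right-hand side of (2) is then $g_1(X_1)\circ D'\circ(v\otimes1_m)$, where
\[
D'=b\circ(1_{s-1}\otimes\gamma_{m-1}\otimes1_1)\circ(1_{m+s-2}\otimes b').
\]
In the tangles $D$ and $D'$, the strand through the top left endpoint has the same endpoints, has no self-crossings, and lies over every strand it meets. Deleting it leaves $1_{s-1}\otimes\gamma_{m-1}$ in both cases. So $D$ and $D'$ are isotopic, which proves (2). Part (3) follows from (1) and (2) by induction.
\end{proof}

Let $L$ be the kernel of $W_r\to H_r$, that is, the ideal generated by the $E_i$.

\begin{Lemma}\label{L}
We have $L=\bigoplus_c\Psi_c(P^{\otimes r})$, where $c$ runs over the elements of $\conn(r,r)$ that are not permutations.
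\end{Lemma}

\begin{proof}
Such a connector has a cup. By Lemma~\ref{peel}(3), $\Psi_c(P^{\otimes r})$ is spanned by composites $d\circ d'$ with $d'\colon r\to r-2$ and $d\colon r-2\to r$. If $r\ge3$, then $dd'=(dA_2)E_1(U_2d')$. If $r=2$, then $dd'=g(X_1)E_1h(X_1)$ for some $g,h\in P$. In both cases $dd'\in L$.

Consequently the elements $\Psi_c(x^{k_1}\otimes\dots\otimes x^{k_r})$, with $c$ a permutation, span $H_r$. It remains to show that they form a basis of $H_r$. By base change we may take $\K=\mathcal Z[\omega_1,\omega_2,\dots]$. The algebra $H_r$ has the Bernstein basis $\{T_wX_1^{l_1}\cdots X_r^{l_r}\mid w\in\mathfrak S_r,\ l_t\in\Z\}$. By Lemma~\ref{zzero}, our elements are congruent modulo $z$ to distinct members of this basis. Lemma~\ref{minor} completes the proof.
\end{proof}

Let $\cF_n$ be the span of all morphisms $d\circ(f(X)\otimes1_{k-1})\circ d'$ with $1\le k\le n$. It is stable under composition with arbitrary morphisms, and $\cF_n\otimes1_1\subseteq\cF_{n+1}$.

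\begin{Lemma}\label{F}
Let $g\in J$.
\begin{itemize}
\item[(1)] $\cF_r\cap W_r$ is the ideal of $W_r$ generated by $f(X_1)$.
\item[(2)] $U_g\in\cF_2$ and $g(X)\in\cF_3$.
\item[(3)] $g(X_1)\circ d\in\cF_s$ for every morphism $d\colon s-2\to s$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $f(X)\otimes1_{k-1}=A_k\circ(f(X)\otimes1_{k+1})\circ U_{k+1}$, and there are no nonzero morphisms between objects of different parity. This gives (1).

The ideal $J$ is generated by $f$, $f^\dagger$ and the scalars $\omega(x^kf)$. The corresponding elements of $\Hom(0,2)$ are $U_f$, $TU_f$ and $E_1X_1^kU_f$, all of which lie in $\cF_2$. Hence $U_g\in\cF_2$, and $g(X)=A_2\circ(U_g\otimes1_1)\in\cF_3$. This is (2).

For (3), we may assume by Theorem~\ref{aff} that $d$ is normally ordered. Dots in the top row commute with $g(X_1)$, so we may even assume that $d=D_c$. The connector $c$ has a cup, joining the $i$th and $j$th top endpoints from the left, say, with $i<j$. This strand lies in a layer of its own, so it can be shrunk towards the top row. Thus $D_c=b\circ U_i\circ D'$, where $D'$ is a tangle and $b$ is a product of crossings $T_k^{\pm1}$ with $i<k<j$. In particular, $g(X_1)$ commutes with $b$. Finally,
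\[
g(X_1)U_i=\begin{cases}U_g\otimes1_{s-2}&\text{if }i=1,\\ U_i\circ(g(X)\otimes1_{s-3})&\text{if }i\ge2,\end{cases}
\]
and both morphisms lie in $\cF_s$ by (2).
\end{proof}

\begin{Prop}\label{width}
Let $c\in\conn(m,s)$ with $m+s=2r>0$, and let $\bg=g_1\otimes\dots\otimes g_r$ with $g_t\in J$ for some $t$. Then $\Psi_c(\bg)\in\cF_{s+2}$ if $c$ is a permutation, and $\Psi_c(\bg)\in\cF_{\max(m,s)}$ otherwise.
\end{Prop}

\begin{proof}
If $m=0$, repeated use of Lemma~\ref{peel}(1) shows that $\Psi_c(\bg)$ has a factor $U_{g_t}\otimes1_k$ with $k\le s-2$. By Lemma~\ref{F}(2) and \eqref{kernel}, we get $\cI(0,n)\subseteq\cF_n$ for $n\ge2$. There is a contravariant monoidal involution of $\AK$ that fixes $T$ and $X$ and exchanges $U$ and $A$ \cite[Lemma~1.4]{GRS}. It fixes the bubbles, so it acts on $\AK(\omega)$ and preserves $\cI$ and $\cF_n$. Hence $\cI(n,0)\subseteq\cF_n$, which settles the case $s=0$.

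For $s\ge1$ we use induction on $r$, in the notation of Lemma~\ref{peel}.

Suppose first that we are in case (1) of that lemma. If $t=1$, then $U_{g_1}\otimes1_{s-2}\in\cF_s$. If $t>1$, apply the induction hypothesis to $c'\in\conn(m,s-2)$. It shows that $\Psi_{c'}(\bg')$ lies in $\cF_s$ or in $\cF_{\max(m,s-2)}$. In every case $\Psi_c(\bg)\in\cF_{\max(m,s)}$.

Now suppose that we are in case (2). Then $c'\in\conn(m-1,s-1)$ is a permutation if and only if $c$ is. If $t>1$, the claim follows from the induction hypothesis and $\cF_n\otimes1_1\subseteq\cF_{n+1}$. If $t=1$, then $g_1(X_1)\in\cF_{s+2}$ by Lemma~\ref{F}(2). This suffices if $c$ is a permutation or if $m\ge s+2$. In the remaining case $m\le s$ and $c$ is not a permutation, so $c$ has a cup. We then have
\[
\Psi_c(\bg)=g_1(X_1)\circ\Psi_c(1\otimes\bg')\in\cF_s
\]
by Lemmas~\ref{peel}(3) and~\ref{F}(3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{bmw}}]
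Let $\mathfrak f$ be the ideal of $W_r$ generated by $f(X_1)$, and let $\mathfrak a=\cI(r,r)$. Then $\mathfrak f\subseteq\mathfrak a$. By Proposition~\ref{layerbasis}, \eqref{kernel} and Lemma~\ref{L},
\[
\mathfrak a\cap L=\bigoplus_c\Psi_c(J^{(r)}),
\]
where $c$ runs over the connectors that are not permutations. This module is contained in $\mathfrak f$, by Proposition~\ref{width} and Lemma~\ref{F}(1). Hence $\mathfrak f\cap L=\mathfrak a\cap L$.

The kernel of $W_r^f\to H_r^f$ is $L/(\mathfrak f\cap L)$. By Lemma~\ref{L}, it is a direct sum of $(2r-1)!!-r!$ copies of $P^{\otimes r}/J^{(r)}=B_f^{\otimes r}$. This proves (2).

Put $\mathfrak b=\mathfrak f+L$. The modular law gives $\mathfrak a\cap\mathfrak b=\mathfrak f+(\mathfrak a\cap L)=\mathfrak f$. So $W_r^f$ is the fibre product of $W_r/\mathfrak a=\End_{\CK^f}(r)$ and $W_r/\mathfrak b=H_r^f$ over $W_r/(\mathfrak a+L)$. If $c$ is a permutation, repeated use of Lemma~\ref{peel}(2) shows that $\Psi_c(J^{(r)})$ lies in the ideal generated by the elements $g(X_1)$, $g\in J$. These elements belong to $\mathfrak a$. Therefore $W_r/(\mathfrak a+L)=\bar H_r^f$, which proves (1).

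Finally, let $f$ be regular of degree $a$. By the theorem of Ariki and Koike \cite{AK}, the elements $X_1^{l_1}\cdots X_r^{l_r}T_w$, with $0\le l_t<a$ and $w\in\mathfrak S_r$, form a basis of $H_r^f$. (That theorem applies when $f$ splits and $z=q-q^{-1}$. Both can be arranged by a finite free extension of $\K$, and the property of being a basis descends.) So $W_r^f\to H_r^f$ splits as a map of $\K$-modules, and (3) follows from (2).
\end{proof}

\end{document}
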